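\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{The sphere-packing bound for insdel codes is nearly tight over alphabets of polynomial size}
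\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_q(n,2t+2)$ be the largest size of a $q$-ary code of length $n$ that corrects $t$ insertions and deletions. For large $q$, the sphere-packing bound on this quantity is about $q^{n-t}/\binom nt$, and the Gilbert--Varshamov bound is about $q^{n-t}/\binom nt^2$. Kong, Tamo and Wei showed that the former is the truth when $n$ is fixed and $q\to\infty$. We show that it remains the truth for long codes. For every fixed $t$, all large $n$ and all $q\ge n^{C(t)}$, we construct codes of size at least $q^{n-t}/(n^t\log n)$. Hence the optimal redundancy over these alphabets is $t\log q+t\log n+O(\log\log n)$ bits. When $q\ge n^{\omega(\log\log n)}$, we also determine the constant and prove that $D_q(n,2t+2)=(1+o(1))q^{n-t}/\binom nt$. The same formula holds uniformly for $2\le t\le n-2$ once $\log q$ exceeds a fixed power of $n$. The constructions are algebraic. They use erased Reed--Solomon symbols to give the decoder a checksum that depends on which symbols were deleted.
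\end{abstract}

\section{Introduction}

A set $\cC\subseteq[q]^n$ is an \emph{$(n,d)_q$ insdel code} if turning one of its words into another takes at least $d$ insertions and deletions. We write $D_q(n,d)$ for the largest size of such a code. Words of equal length are at even distance, so we put $d=2t+2$, where $t$ is the number of errors that the code corrects. The basic question is how $D_q(n,2t+2)$ depends on $n$. A decoder has to learn the positions of $t$ deletions, which takes about $t\log n$ bits, whereas a greedy code spends about $2t\log n$ bits on this task. One would like to know which of the two is right.

The question goes back to Levenshtein \cite{Lev66}, who settled it for $t=1$ and $q=2$. Tenengolts \cite{Ten84} and Levenshtein \cite{Lev92} treated a single deletion over larger alphabets, and in particular $D_q(n,4)\sim q^{n-1}/n$ as $q/n\to\infty$. Bounds for general parameters appear in \cite{Lev02,KK13}. For fixed $q$ and $t\ge2$, Alon et al.\ \cite{ABGHK24} gained a factor of $\log n$ over the Gilbert--Varshamov (GV) bound. En Gad \cite{EnGad26} recently lowered the coefficient of $\log n$ in the redundancy from $2t$ to $2t-1$.

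Alphabets that grow with $n$ model channels that lose whole packets, and they have been studied in \cite{SGB20,STV25,GZ26,KTW24}. For $q>n^{2+\eps}$, Schaller, Toesca and Vu \cite{STV25} constructed codes with redundancy $t\log q+(3t-1)\log n+O_t(1)$. Grishin and Zabokritskiy \cite{GZ26} showed that $t+1$ redundant symbols suffice for a systematic code when $q$ is of order $n^{2t}$. Kong, Tamo and Wei \cite{KTW24} carried the logarithmic gain of \cite{ABGHK24} over to $q\ge n$. They also proved, by a hypergraph matching argument, that the sphere-packing bound is asymptotically attained when $n$ is fixed and $q\to\infty$. For long codes, their upper and lower bounds remain a factor of order $n^t/\log n$ apart.

In this paper we close this gap, up to a logarithmic factor, for every $t$ and all alphabets above a polynomial size. We prove the following.

\begin{itemize}
\item {\bf Polynomial alphabets:} For fixed $t\ge2$, large $n$ and every $q\ge n^{ct^6}$, where $c$ is an absolute constant,
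\[
\frac{q^{n-t}}{n^t\log n}\le D_q(n,2t+2)\le(1+o(1))\frac{q^{n-t}}{\binom nt}.
\]
Thus the coefficient of $\log n$ in the optimal redundancy is $t$.
\item {\bf The exact constant:} For fixed $t\ge2$ and $q\ge n^{\omega(\log\log n)}$, the upper bound above is attained up to a factor of $1-o(1)$.
\item {\bf All distances:} If $\log q\ge c(n/\eps)^8$, then $D_q(n,2t+2)=(1\pm\eps)q^{n-t}/\binom nt$ for all $2\le t\le n-2$. This includes a linear number of errors.
\end{itemize}

Section \ref{sec:main} collects preliminaries, states the results and compares them with earlier bounds. Section \ref{sec:poly} gives the construction for polynomial alphabets. Section \ref{sec:exact} proves the two asymptotic formulas.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Notation and preliminary results}

We write $[m,n]$ for the set of integers from $m$ to $n$, and $[n]=[1,n]$. Logarithms are binary unless written $\ln$. The indicator of a statement is $\one[\cdot]$, and $0^0=1$. The trace from a finite field to its prime field is $\Tr$. We assume throughout that $2\le t\le n-2$.

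Two words of length $n$ are \emph{confusable} if they have a common subsequence of length $n-t$. A set of words is an $(n,2t+2)_q$ insdel code exactly when no two distinct members are confusable. A word is \emph{simple} if its symbols are pairwise distinct. A subsequence of a simple word occurs in it in only one way. For a simple word $\bx$ and a set $S$ of $t$ of its symbols, $\bx\setminus S$ is the word left after deleting them.

Besides Bertrand's postulate, we use two standard facts. By Ingham's theorem \cite{Ingham37}, there is an absolute constant $y_0\ge1$ such that
\begin{equation}\label{eq:primes}
\text{for every real $y\ge y_0$ there are primes $P,P'$ with }\ y-y^{2/3}\le P\le y\le P'\le y+y^{2/3}.
\end{equation}
A binomial or hypergeometric random variable $Z$ with mean $m$ satisfies \cite[Theorems 2.1 and 2.10]{JLR00}
\begin{equation}\label{eq:chernoff}
\Pr[Z\le m/2]\le e^{-m/8},\qquad \Pr[Z\ge 2m]\le e^{-m/3}.
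\end{equation}

The first lemma simulates many products in $\F_p$ by one product in an extension field. It is the simplest case of a reverse multiplication-friendly embedding \cite{CCXY18,Escudero23}.

\begin{lemma}\label{lem:pack}
Let $p\ge r$ be a prime and let $\F$ be the field of order $p^{tr}$. There are an $\F_p$-linear injection $\iota:\F_p^r\to\F$ and a map $\beta:\F_p^r\to\F$ such that, for all $\bb,\ba_1,\dots,\ba_t\in\F_p^r$,
\[
\Tr\big(\beta(\bb)\,\iota(\ba_1)\cdots\iota(\ba_t)\big)=\sum_{j=1}^r b_j\prod_{i=1}^t a_{i,j}.
\]
\end{lemma}

\begin{IEEEproof}
Write $\F=\F_p(\zeta)$. Each element of $\F$ is $g(\zeta)$ for a unique $g\in\F_p[T]$ of degree less than $tr$. Put $\iota(\ba)=g_{\ba}(\zeta)$, where $\deg g_{\ba}<r$ and $g_{\ba}(j)=a_j$ for $j\in[r]$. The map $g(\zeta)\mapsto\sum_jb_jg(j)$ is an $\F_p$-linear functional on $\F$, so it equals $\Tr(\beta(\bb)\,\cdot\,)$ for some $\beta(\bb)\in\F$. Apply it to $g=g_{\ba_1}\cdots g_{\ba_t}$, whose degree is less than $tr$.
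\end{IEEEproof}

The second lemma is the usual inflation of a packing by a Reed--Solomon code. It passes from one alphabet size to all much larger ones.

\begin{lemma}\label{lem:inflate}
Let $0<\eps<1$, and let $\cC$ be an $(n,2t+2)_{q_0}$ insdel code consisting of $\eta q_0^{n-t}$ simple words. If $q\ge y_0(n/\eps)^3q_0$, then $D_q(n,2t+2)\ge(1-\eps)\eta q^{n-t}$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:primes} there is a prime $P$ with $(1-\eps/n)q\le q_0P\le q$, and $P\ge n$. Take all words $((x_i,g(i)))_{i\in[n]}$ with $\bx\in\cC$ and $g\in\F_P[T]$ of degree less than $n-t$. A subsequence of length $n-t$ determines $\bx$. As $\bx$ is simple, it then determines the surviving positions, and hence $g$. The number of words is $\eta(q_0P)^{n-t}\ge(1-\eps)\eta q^{n-t}$.
\end{IEEEproof}

\subsection{Upper bounds on $D_q(n,d)$}

Sphere-packing bounds for general parameters were given by Levenshtein \cite{Lev02}, by Kulkarni and Kiyavash \cite{KK13}, and by Kong, Tamo and Wei \cite{KTW24}. The following crude form of the last of these is enough for us.

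\begin{proposition}\label{prop:upper}
For all $q\ge2$,
\[
D_q(n,2t+2)\le\frac{q^{n-t}}{\binom nt}\left(1+\frac1q\binom n2\binom nt\right).
\]
\end{proposition}

\begin{IEEEproof}
A simple codeword has $\binom nt$ distinct subsequences of length $n-t$, so there are at most $q^{n-t}/\binom nt$ simple codewords. Every other codeword has a non-simple subsequence of length $n-t$. There are at most $\binom n2q^{n-t-1}$ non-simple words of that length.
\end{IEEEproof}

In particular, the factor in parentheses is at most $1+1/n$ when $q\ge n^{t+3}$.

\subsection{Lower bounds on $D_q(n,d)$}

We first recall the strongest earlier bounds known to us.

\begin{theorem}[\cite{KTW24}]\label{thm:KTW}
Let $t\ge2$ be fixed.
\begin{itemize}
\item[1)] If $n$ is fixed and $q\to\infty$, then $D_q(n,2t+2)\ge(1-o(1))\,q^{n-t}/\binom nt$.
\item[2)] If $n\to\infty$ and $q\ge n$ is a prime power, then $D_q(n,2t+2)\ge(t-o(1))\,q^{n-t}\ln n/\binom nt^2$.
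\end{itemize}
\end{theorem}

\begin{theorem}[\cite{EnGad26}]\label{thm:EG}
If $q\ge2$ and $t\ge2$ are fixed and $n\to\infty$, then $D_q(n,2t+2)\ge q^n/\big(n^{2t-1}(\log n)^{O_t(1)}\big)$.
\end{theorem}

Our main result has the exponent $t$ in place of $2t$ or $2t-1$.

\begin{theorem}\label{thm:poly}
There is an absolute constant $c$ with the following property. For every fixed $t\ge2$ and $0<\delta\le1$, all sufficiently large $n$, and all $q\ge n^{ct^6/\delta}$,
\[
D_q(n,2t+2)\ge\frac{q^{n-t}}{n^t(\log n)^{\delta}}.
\]
\end{theorem}

Taking $\delta=1$ and using Proposition \ref{prop:upper}, we obtain the optimal redundancy.

\begin{corollary}
For fixed $t\ge2$ and $n\to\infty$, uniformly in $q\ge n^{ct^6}$,
\[
n\log q-\log D_q(n,2t+2)=t\log q+t\log n+O(\log\log n).
\]
\end{corollary}

A slightly larger alphabet removes the remaining loss, including the constant factor.

\begin{theorem}\label{thm:exact}
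For every $t\ge2$ and $0<\eps<1$ there is a constant $C$ such that, for all sufficiently large $n$ and all $q\ge n^{C\log\log n}$,
\begin{equation}\label{eq:exact}
(1-\eps)\frac{q^{n-t}}{\binom nt}\le D_q(n,2t+2)\le(1+\eps)\frac{q^{n-t}}{\binom nt}.
\end{equation}
\end{theorem}

In the last result no parameter is fixed.

\begin{theorem}\label{thm:all}
There is an absolute constant $c$ such that \eqref{eq:exact} holds whenever $2\le t\le n-2$, $0<\eps<1$ and $\log q\ge c(n/\eps)^8$.
\end{theorem}

\subsubsection*{The case of fixed $t$}
For $q\ge n^{ct^6}$, Theorem \ref{thm:poly} improves part 2) of Theorem \ref{thm:KTW} by a factor of order $n^t/\log^2n$. Part 1) is proved by applying Kahn's theorem \cite{Kahn96} to a hypergraph with edges of size up to $\binom nt$, in which the ratio of degree to codegree is $O(qn)$. General matching theorems that let the edge size grow, such as that of \cite{ABKV03}, need it to be at most logarithmic in this ratio. That route therefore asks for $\log q=\Omega(n^t)$. Theorem \ref{thm:exact} asks only for $\log q\ge C\log n\log\log n$.

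\subsubsection*{The case of linear $t$}
When $t/n$ tends to a constant in $(0,1)$, the same matching theorems would need $q$ doubly exponential in $n$, and the gain over the GV bound obtained in \cite{KTW24} is at most linear in $n$. Theorem \ref{thm:all} gains the whole exponential factor $\binom nt$, with symbols of polynomially many bits. It also contains part 1) of Theorem \ref{thm:KTW}.

\begin{remark}
Our method needs symbols with $\Omega_t(\log n)$ bits, and it says nothing about fixed alphabets. We also do not know whether the factor $\log\log n$ can be dropped from Theorem \ref{thm:exact}.
\end{remark}

\section{Codes over alphabets of polynomial size}\label{sec:poly}

\subsection{Proof of Theorem \ref{thm:poly}}

We prove more than the existence of one code. Almost all words can be partitioned into few codes, with a trade-off between their number and the alphabet size.

\begin{theorem}\label{thm:colour}
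There is an absolute constant $c_0$ with the following property. Let $n$ be sufficiently large in terms of $t$, let $M$ be an integer with $36t^2\le M\le n$, and suppose that
\begin{equation}\label{eq:q}
\log q\ge c_0t^4\left(t+\frac{\log\log n}{\log M}\right)\log n.
\end{equation}
Then there are a set $\cG\subseteq[q]^n$ of at least $(1-1/n)q^n$ simple words and a function $\chi$ on $\cG$ with at most $(M^{3t}qn)^t$ values, such that $\chi(\bx)\ne\chi(\bx')$ for all distinct confusable $\bx,\bx'\in\cG$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:poly}]
Take $M=\lfloor(\log n)^{\delta/(4t^2)}\rfloor$. For large $n$ we have $M\ge36t^2$ and $\log\log n/\log M\le5t^2/\delta$, so \eqref{eq:q} holds if $c\ge6c_0$. Every fibre of $\chi$ is a code. The largest has at least $q^{n-t}/(2M^{3t^2}n^t)$ words, and $2M^{3t^2}\le(\log n)^\delta$ for large $n$.
\end{IEEEproof}

The rest of this section proves Theorem \ref{thm:colour}. We first describe the idea. Each symbol is split into a \emph{label} and a \emph{payload}. Power sums reveal the set $S$ of deleted labels, as in the constant weight codes of Graham and Sloane \cite{GS80}. What remains is to recover an order. This separation of a word into a set and a permutation was used in \cite{STV25}.

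We would like to treat the positions of the $t$ deleted labels as $t$ erasures. This fails because deletions also shift the surviving labels. So we replace the position of a label by a weighted count of the labels before it, with weights that vanish on $S$. The counts of the survivors are then known to the decoder, and only $t$ counts are missing.

The encoder does not know $S$. However, our weights are linear in the coefficients of the degree-$t$ polynomial $P_S$ whose roots represent $S$. The checksum that the decoder wants is therefore a linear combination of $t+1$ fixed checksums. We add these to $t+1$ Reed--Solomon checks on the payloads, $t$ of which are needed in any case. Eliminating the erased payloads produces exactly the combination given by $P_S$, so we pay for one checksum instead of $t+1$. Adding functions of other data to Reed--Solomon checks is known in distributed storage as piggybacking \cite{RSR17}, where it serves a different purpose.

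\subsection{Checksums that depend on the deleted set}

A \emph{weight system} over a finite field $\F$ of characteristic $p$ consists of distinct elements $\alpha_1,\dots,\alpha_n\in\F$ and arbitrary elements $\beta_1,\dots,\beta_n\in\F$. For a $t$-set $S\subseteq[n]$, put
\[
P_S(T)=\prod_{z\in S}(T-\alpha_z),
\]
and let $\omega_S(w)\in[0,p-1]$ be the integer that represents $\Tr(\beta_wP_S(\alpha_w))$.

\begin{lemma}\label{lem:mask}
Fix a weight system over $\F$ and elements $\gamma_a,\theta_a\in\F$ for $a\in[n]$. For a linear order $\prec$ on $[n]$ and vectors $\bu,\bff\in\F^n$, define
\begin{equation}\label{eq:H}
H_j=\sum_{a}f_a\alpha_a^j+\sum_a\gamma_a\sum_{w\prec a}\beta_w\alpha_w^j+\one[j=t]\sum_a\gamma_a\Big(u_a+\sum_{w\prec a}\theta_w\Big),\qquad 0\le j\le t.
\end{equation}
Suppose that $(\prec,\bu,\bff)$ and $(\prec',\bu',\bff')$ give the same $H_0,\dots,H_t$, and that $\bff$ and $\bff'$ agree outside a $t$-set $S$. Put
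\[
E_a=u_a+\sum_{w\prec a}\big(\theta_w+\beta_wP_S(\alpha_w)\big),
\]
and define $E'_a$ in the same way from $\prec'$ and $\bu'$. Then:
\begin{itemize}
\item[1)] $\sum_a\gamma_a(E_a-E'_a)=0$;
\item[2)] if the two orders coincide and $\bu=\bu'$, then $\bff=\bff'$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Write $P_S(T)=\sum_{j=0}^t\rho_jT^j$. Since $\rho_t=1$,
\[
\sum_{j=0}^t\rho_jH_j=\sum_af_aP_S(\alpha_a)+\sum_a\gamma_aE_a .
\]
The terms with $a\in S$ vanish in the first sum on the right, so that sum is the same for $\bff$ and $\bff'$. This gives 1). Under the hypothesis of 2), we have $\sum_{a\in S}(f_a-f'_a)\alpha_a^j=0$ for $0\le j<t$, which is a nonsingular Vandermonde system.
\end{IEEEproof}

An \emph{$\Omega$-arrangement} is a linear order $\prec$ on $[n]$ together with a payload in the set $\Omega$ for each $a\in[n]$. Two arrangements \emph{agree outside $S$} if their orders and payloads coincide on $[n]\setminus S$. For such a pair and $a\in S$, let
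\[
I_a=\{w\in[n]\setminus S:\ w\text{ precedes $a$ in exactly one of the two orders}\}.
\]
This is the difference of two initial segments of the common order on $[n]\setminus S$. Hence $I_a$ is an interval of that order, and all its elements precede $a$ in the same one of the two arrangements.

\begin{lemma}\label{lem:locate}
Fix a weight system over a field $\F$ of characteristic $p$, and an integer $m\in[p]$. There are a set $\Omega$ of size at most $|\F|^{t+1}$ and a function $H$ on $\Omega$-arrangements with at most $(|\Omega|p/m)^t$ values, with the following property. If two arrangements agree outside a $t$-set $S$ and have the same value of $H$, then:
\begin{itemize}
\item[1)] $\sum_{w\in I_a}\omega_S(w)\notin[m,p-m]$ for every $a\in S$;
\item[2)] if their orders coincide, so do their payloads.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $U=\{u\in\F:\Tr u\in\{0,\dots,m-1\}\}$ and $\Omega=U\times\F^t$, so that $|\Omega|=|\F|^{t+1}m/p$. Write the payload of $a$ as $(u_a,f^{(1)}_a,\dots,f^{(t)}_a)$. For each $i\in[t]$, form the $t+1$ checksums \eqref{eq:H} with $\bff=\bff^{(i)}$, $\gamma_a=\alpha_a^{i-1}$ and $\theta_a=0$. Let $H$ be the list of all these checksums. It has at most $|\F|^{t(t+1)}=(|\Omega|p/m)^t$ values.

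Consider two arrangements as in the statement. As $P_S(\alpha_w)=0$ for $w\in S$, we have $E_a=E'_a$ for every $a\notin S$. Lemma \ref{lem:mask} gives $\sum_{a\in S}\alpha_a^{i-1}(E_a-E'_a)=0$ for $i\in[t]$. Hence $E_a=E'_a$ for $a\in S$ as well, that is,
\[
u'_a-u_a=\pm\sum_{w\in I_a}\beta_wP_S(\alpha_w).
\]
Taking traces, we see that $\sum_{w\in I_a}\omega_S(w)$ is congruent modulo $p$ to an integer of absolute value less than $m$. This proves 1). If the orders coincide, every $I_a$ is empty, so $\bu=\bu'$. Part 2) of Lemma \ref{lem:mask} then gives $\bff^{(i)}=\bff'^{(i)}$ for all $i$.
\end{IEEEproof}

We need two weight systems. The first will rule out long intervals $I_a$, and the second will rule out short ones. For $36t^2\le M\le n$, put
\begin{equation}\label{eq:mu}
k=\left\lceil\frac{2\log n}{\log M}\right\rceil,\qquad\mu=tk\le\frac{3t\log n}{\log M}.
\end{equation}
The second system uses a code of large distance as a cover-free family, as in Kautz and Singleton \cite{KS64}.

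\begin{lemma}\label{lem:weights}
Let $p$ be a prime.
\begin{itemize}
\item[1)] If $p\ge n$, there is a weight system over the field of order $p^{t(t+2)}$ in which $\omega_S(w)=1$ if no element of $S$ is congruent to $w$ modulo $t+1$, and $\omega_S(w)=0$ otherwise.
\item[2)] If $p>2M^{2t}\mu$, there is a weight system over the field of order $p^{2t(t+1)\mu}$ in which $\mu\le\omega_S(w)\le2M^{2t}\mu$ for every $t$-set $S$ and every $w\notin S$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
In each case we choose $r\le p$, distinct vectors $\ba(w)\in\F_p^r$, and vectors $\bb(w)\in\F_p^r$. We set $\alpha_w=\iota(\ba(w))$ and $\beta_w=\beta(\bb(w))$ as in Lemma \ref{lem:pack}. Since $\iota$ is linear,
\begin{equation}\label{eq:omega}
\omega_S(w)\equiv\sum_{j=1}^rb_j(w)\prod_{z\in S}\big(a_j(w)-a_j(z)\big)\pmod p .
\end{equation}

For 1), take $r=t+2$. Let $a_j(w)=b_j(w)=\one[w\equiv j\bmod{(t+1)}]$ for $j\in[t+1]$, and let $a_{t+2}(w)=w$ and $b_{t+2}(w)=0$. The claim follows from \eqref{eq:omega}.

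For 2), note that $2et\le\sqrt M$. The fraction of vectors in $[M]^{2\mu}$ that agree with a given vector in at least $k$ coordinates is therefore at most
\[
\binom{2tk}{k}M^{-k}\le(2et/M)^k\le M^{-k/2}\le1/n .
\]
So we can greedily choose $\bs(1),\dots,\bs(n)\in[M]^{2\mu}$ such that any two agree in fewer than $k$ coordinates. Take $r=2(t+1)\mu$, index the coordinates by pairs $(j,\xi)\in[2\mu]\times[0,t]$, and put
\[
a_{j,\xi}(w)=\xi s_j(w)-s_j(w)^2 .
\]
The vectors $\ba(w)$ are distinct, because $a_{j,1}(w)-a_{j,0}(w)=s_j(w)$ and $p>M$. Let $b_{j,\xi}(w)$ be the Lagrange coefficients for which $\sum_{\xi=0}^tb_{j,\xi}(w)g(\xi)=g(2s_j(w))$ for all $g\in\F_p[T]$ of degree at most $t$. The product
\[
\prod_{z\in S}\big(a_{j,\xi}(w)-a_{j,\xi}(z)\big)=\prod_{z\in S}\big(s_j(w)-s_j(z)\big)\big(\xi-s_j(w)-s_j(z)\big)
\]
is such a polynomial in $\xi$. Thus \eqref{eq:omega} becomes
\[
\omega_S(w)\equiv\sum_{j=1}^{2\mu}\prod_{z\in S}\big(s_j(w)-s_j(z)\big)^2\pmod p.
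\]
Each summand is an integer in $[0,M^{2t}]$. If $w\notin S$, fewer than $tk=\mu$ of them vanish. The sum then lies in $[\mu,2M^{2t}\mu]$, and it equals $\omega_S(w)$ because it is less than $p$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:colour}}

Put $\nu=\lceil12\ln n\rceil$ and $W=4t\nu$. Call an order on $[n]$ \emph{balanced} if any $W$ consecutive elements include at least $\nu$ from each residue class modulo $t+1$. For large $n$, each residue class has at least $n/(2t)$ elements. In a uniformly random order, the number of them among $W$ given positions is hypergeometric with mean at least $2\nu$. By \eqref{eq:chernoff}, it is less than $\nu$ with probability at most $e^{-\nu/4}\le n^{-3}$. Hence
\begin{equation}\label{eq:balanced}
\Pr[\text{a uniformly random order is not balanced}]\le(t+1)n^{-2}\le1/(2n).
\end{equation}

\begin{lemma}\label{lem:arr}
Let $n$ and $M$ be as in Theorem \ref{thm:colour}. There are a set $\Omega$ with
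\[
\log|\Omega|=O\Big(t^4\Big(t+\frac{\log\log n}{\log M}\Big)\log n\Big),
\]
where the implied constant is absolute, and a function $H$ on $\Omega$-arrangements with at most $(128t^2M^{2t}|\Omega|n)^t$ values, such that the following holds. Two arrangements with balanced orders that agree outside a $t$-set and have the same value of $H$ are equal.
\end{lemma}

\begin{IEEEproof}
Choose primes $p_1\in[2n,4n]$ and $p_2\in[2M^{2t}\mu W,\,4M^{2t}\mu W]$. We take $\Omega=\Omega_1\times\Omega_2\times\Omega_3$ and $H=(H^{(1)},H^{(2)},H^{(3)})$, where $H^{(i)}$ depends on the order and on the $\Omega_i$-parts of the payloads.
\begin{itemize}
\item $\Omega_1$ and $H^{(1)}$ come from Lemma \ref{lem:locate}, with the first weight system of Lemma \ref{lem:weights}, $p=p_1$ and $m=\nu$.
\item $\Omega_2$ and $H^{(2)}$ come from Lemma \ref{lem:locate}, with the second weight system, $p=p_2$ and $m=\mu$.
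\item $\Omega_3=[0,\lfloor p_1/t\rfloor-1]$. Let $v_a\in\Omega_3$ be the third part of the payload of $a$, let $\pos(a)$ be the position of $a$ in the order, and put $e_a=tv_a+(\pos(a)\bmod t)\in[0,p_1-1]$. Then $H^{(3)}$ lists the sums $\sum_aa^ie_a\bmod p_1$ for $0\le i<t$.
\end{itemize}
The number of values of $H$ is at most
\[
\Big(|\Omega|\cdot\frac{p_1}{\nu}\cdot\frac{p_2}{\mu}\cdot\frac{p_1}{\lfloor p_1/t\rfloor}\Big)^t\le\Big(|\Omega|\cdot\frac{4n}{\nu}\cdot4M^{2t}W\cdot2t\Big)^t=(128t^2M^{2t}|\Omega|n)^t.
\]
Also $\log|\Omega|=O(t^3\log p_1+t^3\mu\log p_2)$ and $\log p_2=O(t\log M+\log\log n)$. The bound on $|\Omega|$ now follows from \eqref{eq:mu}.

Take two arrangements with balanced orders $\prec$ and $\prec'$ that agree outside $S$ and have the same value of $H$. Let $a\in S$.

Suppose that $|I_a|\ge W$. The smallest $\prec$-interval $J$ containing $I_a$ has at least $W$ elements and satisfies $J\setminus S=I_a$. Some residue class modulo $t+1$ is disjoint from $S$. At least $\nu$ elements of $J$ lie in that class, and all of them belong to $I_a$. So the total weight of $I_a$ in the first system lies in $[\nu,n]\subseteq[\nu,p_1-\nu]$. This contradicts Lemma \ref{lem:locate}.

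Suppose that $1\le|I_a|<W$. Then the total weight of $I_a$ in the second system lies in $[\mu,2M^{2t}\mu(W-1)]\subseteq[\mu,p_2-\mu]$. This again contradicts Lemma \ref{lem:locate}.

Thus every $I_a$ is empty, and the two orders can differ only on pairs inside $S$. It follows that $\pos(w)=\pos'(w)$ and $e_w=e'_w$ for $w\notin S$, while $|\pos(a)-\pos'(a)|<t$ for $a\in S$. Equality of $H^{(3)}$ now gives a nonsingular Vandermonde system, from which $e_a=e'_a$ for $a\in S$. Hence $v_a=v'_a$ and $\pos(a)\equiv\pos'(a)\pmod t$, so $\pos(a)=\pos'(a)$. The orders therefore coincide. The remaining parts of the payloads coincide by part 2) of Lemma \ref{lem:locate}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:colour}]
Take $\Omega$ and $H$ from Lemma \ref{lem:arr}. If $c_0$ is large enough, \eqref{eq:q} gives $q\ge n^3|\Omega|$. Choose a prime $p_0$ with $q\le p_0|\Omega|\le2q$, and identify $[q]$ with a subset of $[p_0]\times\Omega$. The two coordinates of a symbol are its label and its payload. A word with distinct labels defines an $\Omega$-arrangement: replace each label by its rank among the labels of the word, and order the ranks as they appear.

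Let $\cG$ be the set of words with distinct labels and a balanced order. In a uniformly random word of $[q]^n$, the labels are independent and identically distributed, and each value has probability at most $|\Omega|/q\le n^{-3}$. So they are distinct with probability at least $1-1/(2n)$. Given this event, the order is uniform by symmetry. By \eqref{eq:balanced}, $|\cG|\ge(1-1/n)q^n$.

Let $\chi(\bx)$ consist of the first $t$ power sums of the labels of $\bx$ modulo $p_0$, together with the value of $H$ on its arrangement. The number of values is at most
\[
(128t^2M^{2t}p_0|\Omega|n)^t\le(256t^2M^{2t}qn)^t\le(M^{3t}qn)^t.
\]
Suppose that $\bx,\bx'\in\cG$ have a common subsequence of length $n-t$ and that $\chi(\bx)=\chi(\bx')$. The two sets of $t$ deleted labels have the same first $t$ power sums modulo $p_0$. Since $p_0>t$, Newton's identities show that these sets are equal. So the two words have the same set of labels, and their arrangements agree outside the set of ranks of the deleted labels. By Lemma \ref{lem:arr} the arrangements are equal, and therefore $\bx=\bx'$.
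\end{IEEEproof}

\section{Asymptotically optimal insdel codes}\label{sec:exact}

In this section we prove Theorems \ref{thm:exact} and \ref{thm:all}. In both, the upper bound follows from Proposition \ref{prop:upper}, so only the lower bound has to be shown.

\subsection{A selection lemma}

In Lemma \ref{lem:mask} the decoder already knew the deleted labels. The next lemma does not assume this. It is related to the block spreading construction of Wilson \cite{Wilson74} and Blanchard \cite{Blanchard95}, which attaches a vector to each point of a design and uses linear conditions to separate the blocks through a common subset. Here the dimension of the attached vectors is controlled by the parameter $r$ below, which can be far smaller than the number of subsets.

Given functions $a_1,\dots,a_r:\Sigma\to\F_p$, let $\cV(a_1,\dots,a_r)$ be the $\F_p$-span of the $r$ functions $S\mapsto\prod_{z\in S}a_j(z)$, defined on the $t$-subsets $S$ of $\Sigma$.

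\begin{lemma}\label{lem:select}
Let $\cX\subseteq\Sigma^n$ be a set of simple words, let $p\ge\max\{|\Sigma|,r+1\}$ be a prime, and let $a_1,\dots,a_r:\Sigma\to\F_p$. Suppose that each $\bx\in\cX$ is assigned a function $\phi_{\bx}\in\cV(a_1,\dots,a_r)$ in such a way that
\begin{equation}\label{eq:select}
\bx\setminus S=\bx'\setminus S'\ \text{ and }\ \phi_{\bx}(S)=\phi_{\bx'}(S')\quad\Longrightarrow\quad\bx=\bx'.
\end{equation}
Put $q_0=|\Sigma|p^{t(r+1)}$. Then there is an $(n,2t+2)_{q_0}$ insdel code consisting of $\eta q_0^{n-t}$ simple words, where
\[
\eta=\frac{|\cX|}{|\Sigma|^n}\cdot\frac{|\Sigma|^t}{p}.
\]
\end{lemma}

\begin{IEEEproof}
Let $a_{r+1}:\Sigma\to\F_p$ be injective, and let $\F$ be the field of order $p^{t(r+1)}$. By Lemma \ref{lem:pack}, the elements $\alpha_z=\iota(a_1(z),\dots,a_{r+1}(z))$ are distinct, and for each $\bx\in\cX$ there is $\beta_{\bx}\in\F$ such that
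\[
\phi_{\bx}(S)=\Tr\Big(\beta_{\bx}\prod_{z\in S}\alpha_z\Big)\quad\text{for every $t$-set }S\subseteq\Sigma.
\]
Let $X$ be the set of symbols of $\bx$. For $\bff=(f_z)_{z\in X}\in\F^X$ define
\[
\lambda_j(\bff)=\sum_{z\in X}\frac{f_z\,\alpha_z^j}{\prod_{w\in X\setminus\{z\}}(\alpha_z-\alpha_w)},\qquad0\le j\le t.
\]
Our code consists of the words $((x_i,f_{x_i}))_{i\in[n]}$ over $\Sigma\times\F$ with $\bx\in\cX$ and
\begin{equation}\label{eq:code}
\lambda_0(\bff)=(-1)^t\beta_{\bx},\qquad\lambda_1(\bff)=\dots=\lambda_{t-1}(\bff)=0,\qquad\Tr\lambda_t(\bff)=0.
\end{equation}
The forms $\lambda_0,\dots,\lambda_t$ are linearly independent, since their matrix is a Vandermonde matrix with rescaled columns. So the code has $|\cX||\F|^{n-t}/p=\eta q_0^{n-t}$ words, and all of them are simple.

Delete from a codeword the entries whose first coordinates lie in a $t$-set $S\subseteq X$, and let $Y=X\setminus S$. Write $\prod_{z\in S}(T-\alpha_z)=\sum_j\rho_jT^j$. By \eqref{eq:code},
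\[
\sum_{z\in Y}\frac{f_z}{\prod_{w\in Y\setminus\{z\}}(\alpha_z-\alpha_w)}=\sum_{j=0}^t\rho_j\lambda_j(\bff)=\lambda_t(\bff)+\beta_{\bx}\prod_{z\in S}\alpha_z .
\]
The left side depends only on the received word, and the trace of the right side is $\phi_{\bx}(S)$. By \eqref{eq:select}, the received word determines $\bx$, and hence $S$. The prescribed values of $\lambda_0,\dots,\lambda_{t-1}$ then determine the $t$ missing entries of $\bff$.
\end{IEEEproof}

In both applications we will have
\begin{equation}\label{eq:goal}
|\cX|\ge(1-\eps/4)|\Sigma|^n\qquad\text{and}\qquad p\le(1+\eps/4)|\Sigma|^t\binom nt.
\end{equation}
Then $\eta\ge(1-\eps/2)/\binom nt$. Lemma \ref{lem:inflate}, applied with $\eps/2$, gives the lower bound in \eqref{eq:exact} for all
\begin{equation}\label{eq:qfinal}
q\ge y_0(2n/\eps)^3\,|\Sigma|\,p^{t(r+1)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}}

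Here $\phi_{\bx}(S)$ will be a serial number of $\bx$ among the simple supersequences of $\bx\setminus S$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:all}]
Let $K=\lceil y_0(4n/\eps)^2\rceil$ and $\Sigma=[K]$, and let $\cX$ be the set of all simple words in $\Sigma^n$. Then $|\cX|\ge(1-n^2/K)K^n$. Put $N=K^t\binom nt$. By \eqref{eq:primes} there is a prime $p$ with $N\le p\le(1+\eps/4)N$. So \eqref{eq:goal} holds.

For $(w,w',\xi)\in[0,K]\times[0,K]\times[t+1]$, define
\[
a_{w,w',\xi}(z)=\one[z\ne w']\,\xi^{\one[z\le w]},\qquad\text{so that}\qquad\prod_{z\in S}a_{w,w',\xi}(z)=\one[w'\notin S]\,\xi^{|S\cap[w]|}.
\]
There are $r=(K+1)^2(t+1)$ such functions, and $p\ge K^2\binom n2\ge2K^2(t+1)\ge r+1$. Let $\cV$ be the corresponding span. Inverting a Vandermonde matrix in $\xi$ shows that $\cV$ contains $\one[w'\notin S]\,\one[|S\cap[w]|=m]$ for all $m\in[0,t]$. For $w'=0$ the first factor is $1$. Write $S=\{z_1<\dots<z_t\}$. Since
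\[
\one[z_i=w]=\one[|S\cap[w]|\ge i]-\one[|S\cap[w-1]|\ge i],
\]
the space $\cV$ contains $\one[z_i=w]$ and $\one[z_i=w]\,\one[w'\in S]$ for all $i\in[t]$ and $w,w'\in[K]$.

Let $\bx\in\cX$ have symbol set $X$, and write $w'\prec w$ if $w'$ occurs before $w$ in $\bx$. The following functions of $S$ lie in $\cV$:
\begin{align*}
g(S)&=\sum_{i=1}^t\sum_{w\in[K]}\binom{w-1}{i}\one[z_i=w]=\sum_{i=1}^t\binom{z_i-1}{i},\\
\ell_i(S)&=\sum_{w\in X}\one[z_i=w]\sum_{w'\prec w}\big(1-\one[w'>w]\,\one[w'\in S]\big),\qquad i\in[t].
\end{align*}
The integer $g(S)\in[0,\binom Kt-1]$ is the rank of $S$ in colexicographic order. For $S\subseteq X$, the integer $\ell_i(S)$ counts the symbols before $z_i$ in $\bx$ other than $z_{i+1},\dots,z_t$. So $0\le\ell_i(S)<n-t+i$. Put
\[
\phi_{\bx}(S)=g(S)+\binom Kt\sum_{i=1}^t\ell_i(S)\prod_{j=1}^{i-1}(n-t+j).
\]
For $S\subseteq X$, this is the mixed-radix expansion of a nonnegative integer less than $\binom Kt\,t!\binom nt\le p$. Its residue modulo $p$ therefore determines $S$ and all the $\ell_i(S)$. We recover $\bx$ from $\bx\setminus S$ by inserting $z_1,\dots,z_t$ in turn, placing $z_i$ after exactly $\ell_i(S)$ symbols. Thus \eqref{eq:select} holds.

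Finally, $\log p=O(t\log K)$. So the logarithm of the right side of \eqref{eq:qfinal} is $O(K^2t^3\log K)=O((n/\eps)^8)$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:exact}}

To keep the alphabet small, we now apply Lemma \ref{lem:select} with $r$ independent of $n$. We divide the alphabet into $K$ classes of equal size, where $K$ is a large constant. The \emph{type} of a set of $t$ symbols is the multiset of their classes. The decoder will receive a checksum designed for the type of the deleted set. Types with a repeated class form an $O_t(1/K)$ fraction of all types, so for them we can afford the constant-factor loss in Theorem \ref{thm:colour}. For the other types we need an almost lossless checksum, which the next proposition provides.

In this subsection $t$ is fixed, $M=36t^2$, and $\mu$ is given by \eqref{eq:mu}.

\begin{proposition}\label{prop:distinct}
There is a constant $A=A(t)$ such that, for every fixed $K\ge4t$ and all sufficiently large $n$, there is a set $\Omega$ with $\log|\Omega|=O_{t,K}(\log n\log\log n)$ and the following property. Let $L\ge n^3$ and $\Sigma=[K]\times[L]\times\Omega$, where the first coordinate is the class. Then there is a set $\cX_0\subseteq\Sigma^n$ of at least $(1-1/n)|\Sigma|^n$ simple words, and for each type $\tau$ without repetitions there is a function $h_\tau$ on $\cX_0$ with at most $((1+A/K)L|\Omega|n)^t$ values, such that
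\begin{equation}\label{eq:type}
\bx\setminus S=\bx'\setminus S',\ \ S\text{ and }S'\text{ have type }\tau,\ \ h_\tau(\bx)=h_\tau(\bx')\quad\Longrightarrow\quad\bx=\bx'.
\end{equation}
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
Let $K$ be a multiple of $t$ that is large in terms of $t$ and $\eps$. Take $\Omega$ from Proposition \ref{prop:distinct}. Let $L\ge n^3$ be the least integer for which $q=tL|\Omega|$ satisfies \eqref{eq:q}, and put $Q=L|\Omega|$. Then $|\Sigma|=KQ$ and $\log Q=O_{t,K}(\log n\log\log n)$. Let $\cG$ and $\chi$ be given by Theorem \ref{thm:colour} for the alphabet $[t]\times[L]\times\Omega$.

There are at most $K^{t-1}$ types with a repeated class. For each such $\tau$, choose a map $\pi_\tau:[K]\to[t]$ whose fibres all have size $K/t$ and which is injective on the classes occurring in $\tau$. Let $\pi_\tau$ act on words through the first coordinate of each symbol. Let $\cX$ be the set of $\bx\in\cX_0$ such that $\pi_\tau(\bx)\in\cG$ for all these $\tau$. Each $\pi_\tau$ sends a uniform word to a uniform word, so
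\[
|\cX|\ge\Big(1-\frac{1+K^{t-1}}n\Big)|\Sigma|^n.
\]

For a type $\tau$ with a repeated class, define $h_\tau(\bx)=\chi(\pi_\tau(\bx))$ on $\cX$. This function also satisfies \eqref{eq:type}. Indeed, assume the hypothesis of \eqref{eq:type} and put $\by=\bx\setminus S$. The words $\pi_\tau(\bx)$ and $\pi_\tau(\bx')$ share the subsequence $\pi_\tau(\by)$ and have the same value of $\chi$, so they are equal. This common word is simple, so $S$ and $S'$ occupy the same positions. At these positions the classes of $\bx$ and $\bx'$ occur in $\tau$, where $\pi_\tau$ is injective. Hence $\bx=\bx'$.

Summed over all types, the number of values of the functions $h_\tau$ is at most
\[
\binom Kt\big((1+A/K)Qn\big)^t+K^{t-1}(M^{3t}tQn)^t\le\big(1+O_t(1/K)\big)\frac{(KQn)^t}{t!}\le(1+\eps/5)|\Sigma|^t\binom nt,
\]
if first $K$ and then $n$ are large enough. By \eqref{eq:primes}, there is a prime $p$ between the last quantity and $(1+\eps/4)|\Sigma|^t\binom nt$. So \eqref{eq:goal} holds for large $n$. Identify the ranges of the $h_\tau$ with disjoint subsets of $\F_p$, and put
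\[
\phi_{\bx}(S)=h_{\tau}(\bx),\qquad\text{where $\tau$ is the type of $S$.}
\]
The value $\phi_{\bx}(S)$ determines the type of $S$, so \eqref{eq:type} gives \eqref{eq:select}.

For $\xi\in[0,t]^K$, let $a_\xi(z)=\xi_\kappa$, where $\kappa$ is the class of $z$. If $S$ has $\tau_\kappa$ symbols of class $\kappa$, then $\prod_{z\in S}a_\xi(z)=\prod_\kappa\xi_\kappa^{\tau_\kappa}$. The matrix of these values, indexed by $\xi\in[0,t]^K$ and $(\tau_\kappa)\in[0,t]^K$, is a tensor power of a Vandermonde matrix. It is invertible because $p>t$. Hence every function of the type, and in particular every $\phi_{\bx}$, lies in the span defined by the $a_\xi$.

Lemma \ref{lem:select} now applies with $r=(t+1)^K$, which does not depend on $n$. The logarithm of the right side of \eqref{eq:qfinal} is $O_{t,\eps}(\log n\log\log n)$, as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:distinct}]
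Put
\[
\ell=\lceil9\ln n\rceil,\qquad W=K\ell,\qquad\nu=W-2t\ell,
\]
and let $p$ be the least prime with $p\ge\mu(W+4t\ell M^{2t}+1)$. Take the second weight system $(\alpha_w,\beta_w)$ of Lemma \ref{lem:weights} for this prime, and let $\F$ be its field. Set
\[
U=\{u\in\F:\Tr u\in\{0,\dots,\mu-1\}\},\qquad\Omega=[0,\nu-1]\times U\times\F^t .
\]
Since $\mu=O_t(\log n)$ and $\log p=O_{t,K}(\log\log n)$, the set $\Omega$ has the stated size.

Call the second coordinate of a symbol its label. Let $\cX_0$ be the set of words with distinct labels in which any $W$ consecutive symbols include at most $2\ell$ of each class. By \eqref{eq:chernoff}, a uniform word lies outside $\cX_0$ with probability at most $\binom n2/L+Kn\cdot n^{-3}\le1/n$.

\emph{The checksum.} Let $\tau=\{\kappa_1<\dots<\kappa_t\}$ and $\bx\in\cX_0$. Replace the labels of $\bx$ by their ranks. This gives an order $\prec$ on $[n]$, and each $a\in[n]$ has a class and a payload $(v_a,u_a,f_a^{(1)},\dots,f_a^{(t)})\in\Omega$. Let $R_i$ be the set of elements of class $\kappa_i$. Let $B_i$ be the set of elements whose class is not one of $\kappa_i,\dots,\kappa_t$. For each $i\in[t]$, the function $h_\tau$ records:
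\begin{itemize}
\item[(a)] the sum modulo $L$ of the original labels of the symbols of class $\kappa_i$;
\item[(b)] the sum $\sum_{a\in R_i}\big(v_a+|\{w\in B_i:w\prec a\}|\big)$ modulo $n+\nu$;
\item[(c)] the $t+1$ checksums \eqref{eq:H} with $\bff=\bff^{(i)}$, $\gamma_a=\one[a\in R_i]$ and $\theta_w=\mu\one[w\in B_i]$, and with $\beta_w\one[w\notin B_i]$ in place of $\beta_w$.
\end{itemize}
By \eqref{eq:primes}, the number of possibilities for each $i$ is at most
\[
L(n+\nu)|\F|^{t+1}=L|\Omega|\cdot\frac{n+\nu}{\nu}\cdot\frac p\mu=L|\Omega|n\cdot\frac{1+4tM^{2t}/K+o(1)}{1-2t/K}\le\Big(1+\frac AK\Big)L|\Omega|n
\]
for a suitable $A=A(t)$ and large $n$.

\emph{Proof of \eqref{eq:type}.} Let $\bx,\bx'\in\cX_0$ satisfy its hypothesis. Each word loses exactly one symbol of class $\kappa_i$, and by (a) these two symbols have the same label. So the two words have the same labels with the same classes, and they define the same sets $R_i$ and $B_i$. From now on, $S=\{z_1,\dots,z_t\}\subseteq[n]$ denotes the set of ranks of the deleted labels, with $z_i\in R_i$. The two arrangements agree outside $S$.

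Put $Y_i=[n]\setminus\{z_{i+1},\dots,z_t\}$. We show by induction on $i$ that $\prec$ and $\prec'$ agree on $Y_i$, and that $(v_{z_j},u_{z_j})=(v'_{z_j},u'_{z_j})$ for $j\le i$. This holds for $i=0$.

Let $i\ge1$, and let $I$ be the set of elements of $Y_{i-1}$ that precede $z_i$ in exactly one of the two orders. It is the difference of two initial segments of the common order on $Y_{i-1}$. Note that $B_i\subseteq Y_{i-1}$ and $R_i\cap S=\{z_i\}$. So the terms of (b) with $a\ne z_i$ are the same for both words. The two remaining terms lie in $[0,n+\nu-1]$, and hence they are equal as integers. This gives
\begin{equation}\label{eq:coarse}
|I\cap B_i|=|v_{z_i}-v'_{z_i}|<\nu .
\end{equation}

In (c), the weight $\theta_w+\beta_w\one[w\notin B_i]P_S(\alpha_w)$ vanishes for $w\in\{z_i,\dots,z_t\}$. So, in the notation of Lemma \ref{lem:mask}, $E_a=E'_a$ for all $a\in R_i\setminus\{z_i\}$. That lemma then gives $E_{z_i}=E'_{z_i}$, that is,
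\begin{equation}\label{eq:fine}
u'_{z_i}-u_{z_i}=\pm\Big(\mu|I\cap B_i|+\sum_{w\in I\setminus B_i}\beta_wP_S(\alpha_w)\Big).
\end{equation}
Here the constant $\mu$ in the definition of $\theta_w$, and so in \eqref{eq:fine}, stands for a fixed element of $\F$ whose trace is the residue of the integer $\mu$. Such an element exists because the trace is onto.

Suppose that $I\ne\emptyset$, and let $J$ be the smallest $\prec$-interval containing $I$. Then $J\cap Y_{i-1}=I$, so $|J\cap B_i|<\nu$ by \eqref{eq:coarse}. Any $W$ consecutive elements include at most $2t\ell$ outside $B_i$, and hence at least $\nu$ in $B_i$. Therefore $|I|\le|J|<W$ and $|I\setminus B_i|\le2t\ell$. The set $I\setminus B_i$ is disjoint from $S$, because $z_1,\dots,z_{i-1}\in B_i$. By Lemma \ref{lem:weights},
\[
\mu\le\mu|I\cap B_i|+\sum_{w\in I\setminus B_i}\omega_S(w)\le\mu W+2t\ell\cdot2M^{2t}\mu\le p-\mu .
\]
On the other hand, the trace of \eqref{eq:fine} shows that this integer is congruent modulo $p$ to one of absolute value less than $\mu$. This is a contradiction.

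So $I=\emptyset$, and the orders agree on $Y_i$. Equations \eqref{eq:coarse} and \eqref{eq:fine} give $v_{z_i}=v'_{z_i}$ and $u_{z_i}=u'_{z_i}$, which completes the induction. For $i=t$ we find that the orders coincide, as do the first two parts of every payload. Part 2) of Lemma \ref{lem:mask} gives $\bff^{(i)}=\bff'^{(i)}$ for all $i$. Hence $\bx=\bx'$.
\end{IEEEproof}

\end{document}
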